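\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathrm{g}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\vol}{vol}

\title[Isospectral potentials in all dimensions]{On the compactness of isospectral sets of small potentials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed Riemannian manifold of any dimension, we prove that the smooth potentials isospectral to a given nearly constant potential form a compact set in the $C^\infty$ topology. Unlike the theorems of Br\"uning and Donnelly in dimensions four and higher, this requires no a priori bound or sign condition on the members of the set. For an arbitrary smooth potential we prove that the isospectral set is locally compact, and that on it weak convergence implies $C^\infty$ convergence. Both results come from a regularity theorem for the heat trace in which smallness is measured in $L^2$, below the level of scale invariance.
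\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,\g)$ be a closed, connected Riemannian manifold of dimension $n$, with volume measure $d\mu$ and scalar curvature $R$. For a real valued potential $V$, let $\lambda_1(V)\le\lambda_2(V)\le\cdots$ be the eigenvalues of $P_V=-\Delta_\g+V$. All potentials in this paper are real valued. The isospectral set of $V_0\in C^\infty(M)$ is
$$
\Iso(V_0)=\bigl\{V\in C^\infty(M)\,:\,\lambda_k(V)=\lambda_k(V_0)\ \text{for all}\ k\bigr\}.
$$
Br\"uning \cite{Br} proved that $\Iso(V_0)$ is compact in $C^\infty(M)$ if $n\le 3$. It is an open problem whether this holds for $n\ge 4$. We settle the problem, on every $(M,\g)$, for potentials near a constant. Throughout, $K$ is an integer that depends only on $n$; its value is given in \eqref{params}.

\begin{theorem}\label{thm:small}
There is $\eta=\eta(M,\g)>0$ such that $\Iso(V_0)$ is compact in $C^\infty(M)$ whenever $V_0\in C^\infty(M)$ satisfies $\|V_0-c\|_{C^K}\le\eta$ for some constant $c$.
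\end{theorem}

In particular, for each smooth $V_0$ the set $\Iso(zV_0)$ is compact for all small real coupling constants $z$. The hypothesis concerns the single potential $V_0$, and nothing is assumed about the other members of $\Iso(V_0)$. These may form an infinite dimensional family, as one sees on a rectangular flat torus by adding isospectral Hill potentials \cite{MT} in separate variables.

We deduce Theorem \ref{thm:small} from a result that applies to potentials of any size.

\begin{theorem}\label{thm:local}
For each $A>0$ there is $\delta=\delta(M,\g,A)>0$ such that, if $V_0\in C^\infty(M)$ and $\|V_0\|_{C^K}\le A$, then
$$
\bigl\{V\in\Iso(V_0)\,:\,\|V-V_0\|_{L^2}\le\delta\bigr\}
$$
is compact in $C^\infty(M)$.
\end{theorem}

We do not prove that $\Iso(V_0)$ is compact for every $V_0$. Corollaries \ref{cor:weak} and \ref{cor:below} reduce what remains of that problem to a question about weak limits.

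To compare these theorems with earlier work, set
$$
F_V(t)=(4\pi t)^{\frac n2}\trace\bigl(e^{-tP_V}\bigr).
$$
For smooth $V$ this function has an asymptotic series in integer powers of $t$ as $t\to0^+$, whose coefficients are the heat invariants. The series begins (see \cite[\S4.1]{Gil})
\begin{equation}\label{invariants}
F_V(t)=\vol(M)+t\int\bigl(\tfrac16R-V\bigr)\,d\mu
+t^2\Bigl(c_\g+\int\bigl(\tfrac12V^2-\tfrac16RV\bigr)\,d\mu\Bigr)+\bigO(t^3),
\end{equation}
where $c_\g$ does not depend on $V$. Thus $\int V\,d\mu$ and $\|V-\frac16R\|_{L^2}$ are constant on $\Iso(V_0)$. It follows that $\Iso(V_0)$ is bounded in $L^2(M)$, and that
\begin{equation}\label{sphere}
\|V-V_0\|_{L^2}^2=\int\bigl(\tfrac13R-2V_0\bigr)(V-V_0)\,d\mu,\qquad V\in\Iso(V_0).
\end{equation}

For $n\le3$, Br\"uning passes from the $L^2$ bound to bounds on all derivatives by using the higher heat invariants one at a time. For $n\ge4$ he assumes in addition that the family is bounded in a Sobolev space of high order. Donnelly \cite{Don} lowered the order, and we will use his theorem in the following form.
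\begin{equation}\label{donnelly}
\parbox{.82\textwidth}{\emph{A subset of $\Iso(V_0)$ that is bounded in $H^\sigma(M)$, for some $\sigma>\frac n2-2$, is precompact in $C^\infty(M)$.}}
\end{equation}
He also proved compactness for isospectral families of nonnegative potentials when $n\le9$. The same dimensional restriction as in \cite{Br} appears in the work of Hislop and Wolf \cite{HW} on potentials with common resonances. For isospectral metrics, compactness is known in dimension two by Osgood, Phillips and Sarnak \cite{OPS}, and in dimension three by the recent work of Li, Wu and Zhou \cite{LWZ}. We refer to \cite{DH} for a survey.

The exponent $\frac n2-2$ is dictated by scaling. A potential of the form $r^{-2}W(x/r)$ perturbs the Laplacian at length scale $r$ with a strength independent of $r$, while its $L^2$ norm is of size $r^{\frac n2-2}$. For $n\ge5$, then, smallness in $L^2$ does not allow the nonlinear terms in the heat invariants to be absorbed by Sobolev inequalities. We work instead with the values of the heat trace at positive times, and compare them with the $t^2$ coefficient in \eqref{invariants}. That coefficient records all of the $L^2$ mass of $V$. The trace at time $t$ turns out to be nearly blind to mass at frequencies well above $t^{-\frac12}$, even if that mass is concentrated. Since the trace is close to a polynomial, there can be very little such mass, and this conclusion can be iterated.

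Two ingredients of this argument come from work on bounded potentials. The use of the sign of the quadratic term in the trace to control the high frequencies of $V$ is due to Smith and Zworski \cite{SmZw} on Euclidean space, and to Smith \cite{Sm} on manifolds. From \cite{Sm} we also take the product rule for heat kernels behind Lemma \ref{lem:product}. The estimates of those papers depend on $\|V\|_{L^\infty}$, which is the quantity that we must bound. Our replacement for them is Theorem \ref{thm:second}.

We give two consequences of Theorem \ref{thm:local}. They use the fact, contained in \cite[Theorem 1.1]{Sm}, that a potential $V\in L^\infty(M)$ is smooth if $F_V$ has a complete asymptotic series in nonnegative integer powers of $t$.

\begin{corollary}\label{cor:weak}
Suppose that $V_j\in\Iso(V_0)$ converges in the sense of distributions to $V\in L^\infty(M)$, and that $V$ is isospectral to $V_0$. Then $V$ is smooth, and $V_j\to V$ in $C^\infty(M)$. In particular, the weak $L^2$ topology and the $C^\infty$ topology agree on $\Iso(V_0)$. The set $\Iso(V_0)$ is locally compact, and it is compact if and only if it is weakly closed in $L^2(M)$.
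\end{corollary}
\begin{proof}
Since $F_V=F_{V_0}$, the potential $V$ is smooth, and $\Iso(V)=\Iso(V_0)$. By \eqref{sphere}, applied to the pair $V_j,V$, we have $\|V_j-V\|_{L^2}\to0$. By Theorem \ref{thm:local} the sequence eventually lies in a compact subset of $C^\infty(M)$, so it converges to $V$ there. Local compactness is immediate from Theorem \ref{thm:local}. The other assertions follow because closed balls in $L^2(M)$ are compact and metrizable in the weak topology.
\end{proof}

\begin{corollary}\label{cor:below}
Let $\mathcal F\subset\Iso(V_0)$ be a family of potentials with a common lower bound. Then $\mathcal F$ is precompact in $C^\infty(M)$ if and only if each of its weak limit points in $L^2(M)$ is a bounded function.
\end{corollary}
\begin{proof}
Necessity is clear. Suppose that $V_j\in\mathcal F$ converges weakly to $V\in L^\infty(M)$. By Corollary \ref{cor:weak}, it is enough to show that $V$ is isospectral to $V_0$. The min-max principle, applied with finite dimensional spaces of smooth functions, gives $\lambda_k(V_0)\le\lambda_k(V)$.

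Let $\psi_{k,j}$ be orthonormal eigenfunctions of $P_{V_j}$. For fixed $k$ they are bounded in $H^1(M)$, by the lower bound on $V_j$. Along a subsequence, $\psi_{k,j}\to\psi_k$ in $L^2(M)$ for every $k$. Then $V_j\psi_{k,j}\to V\psi_k$ as distributions, so the $\psi_k$ are orthonormal eigenfunctions of $P_V$ with eigenvalues $\lambda_k(V_0)$. Hence $\lambda_k(V)\le\lambda_k(V_0)$.
\end{proof}

The paper is organized as follows. In \S\ref{sec:kernel} we collect estimates on the heat kernel of a bounded potential. In \S\ref{sec:reductions} we derive Theorems \ref{thm:small} and \ref{thm:local} from an inductive step, Theorem \ref{thm:step}. That step rests on Theorem \ref{thm:second}, which justifies second order perturbation theory for the trace when the perturbation is small only in $L^2$. These two theorems are proved in \S\ref{sec:second} and \S\ref{sec:step}.

\section{The heat kernel of a bounded potential}\label{sec:kernel}

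In this section $U$ is a smooth potential with $\|U\|_{L^\infty}\le B$, and $0<t\le1$. Constants $C$ may depend on $(M,\g)$ and $B$. We write $H_U(t,x,y)$ for the kernel of $e^{-tP_U}$, and use $\|\cdot\|_{\mL^2}$ for the Hilbert-Schmidt norm and $\|\cdot\|$ for the operator norm on $L^2(M)$.

The maximum principle gives, for all positive times,
\begin{equation}\label{comparison}
e^{-tB}H_0(t,x,y)\le H_U(t,x,y)\le e^{tB}H_0(t,x,y).
\end{equation}
In particular $H_U(t,x,x)\le Ct^{-\frac n2}$, and likewise at time $2t$. Hence, for $W\in C^\infty(M)$,
\begin{equation}\label{basic}
\bigl|\trace\bigl(We^{-tP_U}\bigr)\bigr|\le Ct^{-\frac n2}\|W\|_{L^2},\qquad
\bigl\|We^{-tP_U}\bigr\|_{\mL^2}\le Ct^{-\frac n4}\|W\|_{L^2}.
\end{equation}
The derivative of $\trace(e^{-tP_U})$ in the direction $W$ is $-t\trace(We^{-tP_U})$. Integrating along a segment, we see that if $U'$ is also smooth and bounded by $B$, then
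\begin{equation}\label{lipschitz}
\sup_{0<t\le1}|F_U(t)-F_{U'}(t)|\le C\,\|U-U'\|_{L^2}.
\end{equation}

We need the usual expansion of $H_U$ on the diagonal, with the dependence of its remainder on the frequency of $U$ made explicit. Put
$$
E(t,x,y)=(4\pi t)^{-\frac n2}e^{-\frac{d(x,y)^2}{4t}}.
$$

\begin{lemma}\label{lem:expansion}
Let $m>\frac n2$ be an integer, let $\Lambda\ge1$, and suppose that $\|U\|_{C^k}\le B\Lambda^k$ for $0\le k\le 2m$. Then there are smooth functions $u_j$ such that
$$
\Bigl|(4\pi t)^{\frac n2}H_U(t,x,x)-\sum_{j=0}^{m-1}t^ju_j(x,x)\Bigr|\le C_m\,(t\Lambda^2)^m,
$$
with $C_m$ independent of $\Lambda$. The first coefficients are $u_0(x,x)=1$ and $u_1(x,x)=\frac16R(x)-U(x)$.
\end{lemma}
\begin{proof}
We follow the parametrix construction of \cite{MP}; see also \cite[\S3.2]{Ros}. For $x$ near $y$, let $u_0(x,y)^{-2}$ be the volume density at $x$ in normal coordinates centered at $y$, and set
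$$
u_j(x,y)=-u_0(x,y)\int_0^1\theta^{j-1}\bigl(u_0^{-1}P_Uu_{j-1}\bigr)(x_\theta,y)\,d\theta,\qquad
x_\theta=\exp_y\bigl(\theta\exp_y^{-1}x\bigr),
$$
where $P_U$ acts in the first variable. The values of $u_0$ and $u_1$ on the diagonal are classical. By induction on $j$, on a fixed neighborhood of the diagonal,
$$
\|u_j\|_{C^k}\le C_m\Lambda^{2j+k},\qquad 2j+k\le2m.
$$
Take a cutoff $\chi$ supported in that neighborhood and equal to $1$ near the diagonal, and let $G=\chi E\sum_{j<m}t^ju_j$. Then $G(t,\cdot,y)\to\delta_y$ as $t\to0^+$, and
$$
(\partial_t+P_U)G=t^{m-1}\chi E\,P_Uu_{m-1}-[\Delta_\g,\chi]\Bigl(E\sum_{j<m}t^ju_j\Bigr).
$$
The commutator is supported away from the diagonal, where $E$ and its gradient vanish to infinite order at $t=0$. The right hand side is therefore bounded pointwise by $C_mt^{m-1-\frac n2}\Lambda^{2m}$. By \eqref{comparison}, $e^{-tP_U}$ has norm at most $e^B$ on $L^\infty(M)$. Since $m>\frac n2$, Duhamel's formula yields $|H_U-G|\le C_mt^{m-\frac n2}\Lambda^{2m}$.
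\end{proof}

The next lemma is the leading order case of the product rule in \cite[\S2]{Sm}, with a bounded potential added.

\begin{lemma}\label{lem:product}
For $0<v<1$ and real valued $W\in C^\infty(M)$,
$$
\Bigl|(4\pi t)^{\frac n2}\trace\bigl(We^{-vtP_U}We^{-(1-v)tP_U}\bigr)-\bigl\langle e^{-v(1-v)tP_0}W,W\bigr\rangle\Bigr|\le C\,t\,\|W\|_{L^2}^2.
$$
\end{lemma}
\begin{proof}
We omit the variables $(x,y)$. The first term of the heat kernel expansion on $M\times M$ (see \cite[\S2]{Sm}) gives $|H_0(t)-aE(t)|\le CtE(2t)$, where $a\in C^\infty(M\times M)$ satisfies $a=1+\bigO(d^2)$. Since $d^2E(t)\le CtE(2t)$ and $E(t)\le CE(2t)$, it follows using \eqref{comparison} that
$$
|H_0(t)-E(t)|+|H_U(t)-E(t)|\le C\,t\,E(2t).
$$
We combine this with the identity $E(vt)E((1-v)t)=(4\pi t)^{-\frac n2}E(v(1-v)t)$, used at times $t$ and $2t$, to get
$$
\bigl|(4\pi t)^{\frac n2}H_U(vt)H_U((1-v)t)-H_0(v(1-v)t)\bigr|\le C\,t\,E\bigl(2v(1-v)t\bigr).
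$$
The integral of $E(2v(1-v)t)$ in either variable is bounded uniformly in $v$ and $t$, so the lemma follows from the Schur test.
\end{proof}

\section{Preliminary reductions}\label{sec:reductions}

Let $U$ and $W$ be smooth potentials, and $V=U+W$. We denote the error in the linear approximation to the heat trace by
$$
D(t)=\trace\bigl(e^{-tP_V}\bigr)-\trace\bigl(e^{-tP_U}\bigr)+t\trace\bigl(We^{-tP_U}\bigr),
$$
and we set
\begin{equation}\label{qdef}
q(t)=2t^{-2}(4\pi t)^{\frac n2}D(t),\qquad
q_0(t)=\int_0^1\bigl\langle e^{-v(1-v)tP_0}W,W\bigr\rangle\,dv.
\end{equation}
Formal perturbation theory suggests that $q$ is close to $q_0$. This can fail when $W$ is merely small in $L^2$, since for $n\ge5$ such a $W$ can create an additional eigenvalue. The following theorem shows that a crude bound on the difference of the two traces is enough to restore it. No pointwise bound on $W$ is involved.

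\begin{theorem}\label{thm:second}
Suppose that $\|U\|_{L^\infty}\le B$ and $P_V\ge-B$, and that for some $0<\eps\le1$
$$
\|W\|_{L^2}\le\eps,\qquad \sup_{0<t\le1}|F_V(t)-F_U(t)|\le\eps^{\frac34}.
$$
Then, with $C$ depending only on $(M,\g)$ and $B$,
$$
|q(t)-q_0(t)|\le C\bigl(t+t^{-2n-2}\eps^{\frac1{2n}}\bigr)\eps^2,\qquad 0<t\le1.
$$
\end{theorem}

We will apply this with $U$ the low frequency part of $V$. Let $\Pi_\Lambda$ be the spectral projection of $-\Delta_\g$ onto $[0,\Lambda^2]$, and define Sobolev norms by $\|f\|_{H^\sigma}=\|(1-\Delta_\g)^{\frac\sigma2}f\|_{L^2}$. We fix the following numbers, which we have not tried to optimize:
\begin{equation}\label{params}
s=2n(6n+8),\qquad \gamma=\frac1{2s},\qquad N=s(2s+6),\qquad K=2N+4.
\end{equation}

\begin{definition}
Let $\mS(A)$ be the set of $V\in C^\infty(M)$ such that $P_V\ge-A$, and such that $F_V(t)$ differs from some polynomial of degree at most $N+1$ by at most $At^{N+2}$ for $0<t\le1$. We say that $V$ is \emph{resolved at frequency $\Lambda$} if
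$$
\|V-\Pi_\Lambda V\|_{L^2}\le\Lambda^{-s},\qquad
\sup_{0<t\le1}|F_V(t)-F_{\Pi_\Lambda V}(t)|\le\Lambda^{-\frac{3s}4}.
$$
\end{definition}

Membership in $\mS(A)$ depends only on the spectrum of $P_V$. Note also that if $V$ is resolved at frequency $\Lambda\ge2$, and $\Lambda'=\Lambda^{1+\gamma}$, then
\begin{equation}\label{increment}
\|\Pi_{\Lambda'}V-\Pi_\Lambda V\|_{H^n}\le(2\Lambda')^n\Lambda^{-s}\le\Lambda^{3n-s}\le\Lambda^{-1}.
\end{equation}

\begin{theorem}\label{thm:step}
For each $A>0$ there is $\Lambda_*=\Lambda_*(M,\g,A)$ with the following property. If $V\in\mS(A)$ is resolved at a frequency $\Lambda\ge\Lambda_*$, and $\|\Pi_\Lambda V\|_{H^n}\le A$, then $V$ is resolved at frequency $\Lambda^{1+\gamma}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\|V_0\|_{C^K}\le A$. By Lemma \ref{lem:expansion} with $\Lambda=1$ and $m=N+2$, there is $A_1$, depending only on $(M,\g)$ and $A$, such that
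$$
\Iso(V_0)\subset\mS(A_1),\qquad \|V_0\|_{H^{s+1}}\le A_1-2.
$$
Take $\Lambda\ge\Lambda_*(M,\g,A_1)$ with $\Lambda^\gamma\ge2$, and let $\delta=\Lambda^{-s-1}$. If $V\in\Iso(V_0)$ and $\|V-V_0\|_{L^2}\le\delta$, then
\begin{align*}
\|\Pi_\Lambda V\|_{H^n}&\le\|V_0\|_{H^n}+(2\Lambda)^n\delta\le A_1-1,\\
\|V-\Pi_\Lambda V\|_{L^2}&\le\delta+\Lambda^{-s-1}\|V_0\|_{H^{s+1}}\le A_1\Lambda^{-s-1}.
\end{align*}
By Sobolev embedding, $\Pi_\Lambda V$ is bounded independently of $\Lambda$. Since $F_V=F_{V_0}$, \eqref{lipschitz} gives
$$
\sup_{0<t\le1}|F_V(t)-F_{\Pi_\Lambda V}(t)|\le C\,\|V_0-\Pi_\Lambda V\|_{L^2}\le C\Lambda^{-s-1}.
$$
We may thus fix $\Lambda$, depending only on $(M,\g)$ and $A$, so that every such $V$ is resolved at frequency $\Lambda$.

Let $\Lambda_j=\Lambda^{(1+\gamma)^j}$. Then $\Lambda_{j+1}\ge2\Lambda_j$, so $\sum_{j\ge0}\Lambda_j^{-1}\le1$. Theorem \ref{thm:step} and \eqref{increment} show by induction that $V$ is resolved at each frequency $\Lambda_j$, and that
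$$
\|\Pi_{\Lambda_j}V\|_{H^n}\le A_1-1+\sum_{i<j}\Lambda_i^{-1}\le A_1.
$$
Letting $j\to\infty$ gives $\|V\|_{H^n}\le A_1$. By \eqref{donnelly}, the set in Theorem \ref{thm:local} is precompact in $C^\infty(M)$. It is closed, since eigenvalues are continuous under uniform convergence of the potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We use a quantitative form of the variational argument behind Ambarzumyan's theorem; compare \cite{Dav}. Subtracting a constant, we may take $c=0$. Suppose that $\|V_0\|_{C^K}\le\eta\le1$, and let $V\in\Iso(V_0)$. Then $P_V\ge-\eta$. By \eqref{invariants} we also have $|\int V\,d\mu|\le C\eta$ and $\|V\|_{L^2}\le C$, with $C=C(M,\g)$. Testing $P_V+\eta$ on the function $1+\theta R$, where $|\theta|\le1$, we obtain
$$
0\le\int\bigl(\theta^2|\nabla R|^2+(V+\eta)(1+\theta R)^2\bigr)\,d\mu
\le2\theta\int RV\,d\mu+C(\eta+\theta^2).
$$
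The choices $\theta=\pm\eta^{\frac12}$ give $|\int RV\,d\mu|\le C\eta^{\frac12}$, and then \eqref{sphere} gives $\|V-V_0\|_{L^2}^2\le C\eta^{\frac12}$. For small $\eta$, the compact set in Theorem \ref{thm:local} with $A=1$ is therefore all of $\Iso(V_0)$.
\end{proof}

\begin{remark}
The constant in Theorem \ref{thm:small} can be replaced by $\frac16R$, or more generally by any smooth $V_*$ of the form
$$
V_*=\tfrac16R+c+\sum_{j=1}^J\nu_j\phi_j^2,\qquad \nu_1\ge\cdots\ge\nu_J\ge0,
$$
where the $\phi_j$ are real orthonormal eigenfunctions of $P_{V_*}$ with eigenvalues $\lambda_j(V_*)$. The number $\eta$ then depends on $V_*$. Indeed,
$$
\mathcal J(V)=\tfrac12\bigl\|V-\tfrac16R-c\bigr\|_{L^2}^2-\sum_{j=1}^J\nu_j\lambda_j(V)
$$
is a spectral invariant by \eqref{invariants}. Ky Fan's inequality $\sum\nu_j\lambda_j(V)\le\sum\nu_j\langle P_V\phi_j,\phi_j\rangle$ shows that $\frac12\|V-V_*\|_{L^2}^2\le\mathcal J(V)-\mathcal J(V_*)$. For $V\in\Iso(V_0)$ the right hand side equals $\mathcal J(V_0)-\mathcal J(V_*)$, which is small when $V_0$ is close to $V_*$, so Theorem \ref{thm:local} applies.
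\end{remark}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

Put $\kappa=\frac1{2n}$, and write
\begin{gather*}
S(t)=e^{-tP_V},\qquad T(t)=e^{-tP_U},\qquad X(t)=S(t)-T(t),\\
Y(t)=-\int_0^tT(r)\,W\,T(t-r)\,dr.
\end{gather*}
These operators are self-adjoint, and $Y$ is the first order approximation to $X$. By hypothesis, $\|S(t)\|$ and $\|T(t)\|$ are at most $e^B$ for $t\le1$.

\subsection{Two trace identities}
We begin with a refinement of the eigenfunction computation used to prove Klein's trace inequality, which here is the statement $D(t)\ge0$.

\begin{lemma}\label{lem:identities}
Let $Q(t)=\frac t2\int_0^t\trace\bigl(WT(r)WT(t-r)\bigr)\,dr$. Then
\begin{align}
D(t)&=\bigl\|X(\tfrac t2)\bigr\|_{\mL^2}^2+\int_0^{t/2}(t-2r)\trace\bigl(WS(r)WT(t-r)\bigr)\,dr,\label{Dident}\\
Q(t)&=\bigl\|Y(\tfrac t2)\bigr\|_{\mL^2}^2+\int_0^{t/2}(t-2r)\trace\bigl(WT(r)WT(t-r)\bigr)\,dr,\label{Qident}
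\end{align}
and both integrands are nonnegative.
\end{lemma}
\begin{proof}
Take orthonormal bases with $P_V\psi_k=\lambda_k\psi_k$ and $P_U\phi_j=\omega_j\phi_j$. Then $\langle W\phi_j,\psi_k\rangle=(\lambda_k-\omega_j)\langle\phi_j,\psi_k\rangle$, so by Parseval's identity
$$
D(t)=\sum_{j,k}|\langle\phi_j,\psi_k\rangle|^2\Bigl(e^{-t\lambda_k}-e^{-t\omega_j}+t(\lambda_k-\omega_j)e^{-t\omega_j}\Bigr).
$$
Each of the three series converges absolutely, the last by the Cauchy-Schwarz inequality in $k$. For real $\lambda$ and $\omega$, direct integration shows that
\begin{multline*}
e^{-t\lambda}-e^{-t\omega}+t(\lambda-\omega)e^{-t\omega}\\
=\bigl(e^{-\frac12t\lambda}-e^{-\frac12t\omega}\bigr)^2+(\lambda-\omega)^2\int_0^{t/2}(t-2r)\,e^{-r\lambda-(t-r)\omega}\,dr.
\end{multline*}
Summing this gives \eqref{Dident}, since
$$
\trace\bigl(WS(r)WT(t-r)\bigr)=\sum_{j,k}|\langle W\phi_j,\psi_k\rangle|^2e^{-r\lambda_k-(t-r)\omega_j}\ge0.
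$$

Similarly, the function
$$
y(r)=\trace\bigl(WT(r)WT(t-r)\bigr)=\sum_{j,k}|\langle W\phi_j,\phi_k\rangle|^2e^{-r\omega_k-(t-r)\omega_j}
$$
is nonnegative, and satisfies $y(r)=y(t-r)$. Computing the matrix of $Y(\frac t2)$ in the basis $\phi_j$, we find
$$
\bigl\|Y(\tfrac t2)\bigr\|_{\mL^2}^2=\int_0^{t/2}\!\!\int_0^{t/2}y(r+r')\,dr\,dr'=\int_0^{t/2}2r\,y(r)\,dr.
$$
As $Q(t)=t\int_0^{t/2}y(r)\,dr$, this proves \eqref{Qident}.
\end{proof}

\subsection{Comparison of the semigroups}
We have no pointwise bounds on the kernel of $S$. To use \eqref{basic}, we must therefore keep each factor of $W$ next to a factor of $T$ whose time argument is not small. The integrals in Lemma \ref{lem:identities} already have this form. For the other two terms we use the semigroup law.

\begin{lemma}\label{lem:semigroups}
Under the hypotheses of Theorem \ref{thm:second}, for $0<t\le1$,
\begin{align}
\|X(t)\|&\le C\,t^{-\frac12}\eps^\kappa,\label{Xop}\\
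\|Y(t)\|_{\mL^2}&\le C\,t^{-\frac n4}\eps,\label{YHS}\\
\|X(t)-Y(t)\|_{\mL^2}&\le C\,t^{-n}\eps^{1+\kappa}.\label{XYHS}
\end{align}
\end{lemma}
\begin{proof}
Let $0<h\le\frac12$. Expanding $S(2h)=(T(h)+X(h))^2$, and splitting the integral for $Y(2h)$ at $r=h$, we have
\begin{align}
X(2h)&=X(h)T(h)+\bigl(X(h)T(h)\bigr)^*+X(h)^2,\label{Xdouble}\\
Y(2h)&=Y(h)T(h)+\bigl(Y(h)T(h)\bigr)^*.\label{Ydouble}
\end{align}
By Duhamel's formula and the definition of $Y$,
\begin{equation}\label{duhamel}
\begin{split}
X(h)T(h)&=-\int_0^hS(r)\,W\,T(2h-r)\,dr,\\
Y(h)T(h)&=-\int_0^hT(r)\,W\,T(2h-r)\,dr.
\end{split}
\end{equation}
For $0\le r\le h$, \eqref{basic} gives $\|WT(2h-r)\|_{\mL^2}\le Ch^{-\frac n4}\eps$. Both operators in \eqref{duhamel} thus have Hilbert-Schmidt norm at most $Ch^{-\frac n4}\eps$. With \eqref{Ydouble}, this proves \eqref{YHS}.

By \eqref{Dident}, the hypothesis on $F_V-F_U$, and \eqref{basic},
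$$
\|X(h)^2\|_{\mL^2}\le\|X(h)\|_{\mL^2}^2\le D(2h)\le C\,h^{-\frac n2}\eps^{\frac34}.
$$
Inserting this in \eqref{Xdouble} improves the power of $\eps$ in the bound on $X$ from $\frac38$ to $\frac34$, that is,
\begin{equation}\label{XHS}
\|X(t)\|_{\mL^2}\le C\,t^{-\frac n2}\eps^{\frac34},\qquad 0<t\le1.
\end{equation}
Since also $\|X(t)\|\le2e^B$, we have $\|X(t)\|\le C\|X(t)\|_{\mL^2}^{1/n}\le Ct^{-\frac12}\eps^{\frac3{4n}}$, which implies \eqref{Xop}.

Finally, subtracting the two formulas in \eqref{duhamel} and using \eqref{Xop},
$$
\bigl\|\bigl(X(h)-Y(h)\bigr)T(h)\bigr\|_{\mL^2}\le C\,h^{-\frac n4}\eps\int_0^h\|X(r)\|\,dr\le C\,h^{-\frac n4}\eps^{1+\kappa}.
$$
By \eqref{XHS} we now have $\|X(h)^2\|_{\mL^2}\le Ch^{-n}\eps^{\frac32}$. As $\kappa\le\frac12$, subtracting \eqref{Ydouble} from \eqref{Xdouble} yields \eqref{XYHS}.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{YHS} and \eqref{XYHS},
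$$
\Bigl|\,\bigl\|X(\tfrac t2)\bigr\|_{\mL^2}^2-\bigl\|Y(\tfrac t2)\bigr\|_{\mL^2}^2\Bigr|\le C\,t^{-2n}\eps^{2+\kappa}.
$$
For $0<r\le\frac t2$, \eqref{basic} and \eqref{Xop} give
$$
\bigl|\trace\bigl(WX(r)WT(t-r)\bigr)\bigr|\le\|X(r)\|\,\bigl\|WT(\tfrac{t-r}2)\bigr\|_{\mL^2}^2\le C\,r^{-\frac12}t^{-\frac n2}\eps^{2+\kappa}.
$$
Lemma \ref{lem:identities} then shows that $|D(t)-Q(t)|\le Ct^{-2n}\eps^{2+\kappa}$. On the other hand, the substitution $r=vt$ and Lemma \ref{lem:product} give
$$
\bigl|2t^{-2}(4\pi t)^{\frac n2}Q(t)-q_0(t)\bigr|\le C\,t\,\eps^2.
$$
Theorem \ref{thm:second} follows from these two estimates and \eqref{qdef}.\qed

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

In this section constants depend only on $(M,\g)$ and $A$. We set
$$
U=\Pi_\Lambda V,\qquad W=V-U,\qquad \eps=\Lambda^{-s},\qquad \Lambda'=\Lambda^{1+\gamma},\qquad \tau=(\Lambda')^{-2},
$$
and define $q$ and $q_0$ by \eqref{qdef}. We assume that $\Lambda\ge N$, so that $N\tau\le1$. By Sobolev embedding and the spectral localization of $U$,
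\begin{equation}\label{bernstein}
\|U\|_{C^k}\le C\,\|U\|_{H^{n+k}}\le C\Lambda^k,\qquad 0\le k\le K.
\end{equation}

\subsection{Two approximations to $q$}
We first show that $q$ is close to a polynomial. By definition,
\begin{equation}\label{qform}
\tfrac12t^2q(t)=F_V(t)-F_U(t)+t\int(4\pi t)^{\frac n2}H_U(t,x,x)\,W(x)\,d\mu(x).
\end{equation}
For the first term on the right we use that $V\in\mS(A)$. By \eqref{bernstein}, we may apply Lemma \ref{lem:expansion} with $m=N+2$ to the second term, and with $m=N+1$ to the third, where $\|W\|_{L^1}\le C$. It follows that, for $0<t\le1$, \eqref{qform} differs from a polynomial of degree at most $N+1$ by at most $C(t\Lambda^2)^{N+2}$.

The first three coefficients of this polynomial are found by letting $t\to0^+$ with $V$ fixed, and using \eqref{invariants} and the values of $u_0$ and $u_1$. The coefficients of $1$ and $t$ vanish, and the coefficient of $t^2$ is
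$$
\int\Bigl(\tfrac12V^2-\tfrac12U^2-\tfrac16RW+\bigl(\tfrac16R-U\bigr)W\Bigr)\,d\mu=\tfrac12\|W\|_{L^2}^2.
$$
Hence there is a polynomial $p$ of degree at most $N-1$ such that
\begin{equation}\label{pzero}
p(0)=\|W\|_{L^2}^2=q_0(0),
\end{equation}
and $|q(t)-p(t)|\le C\Lambda^4(t\Lambda^2)^N$. By \eqref{params}, $(\tau\Lambda^2)^N=\Lambda^{-N/s}=\Lambda^{-6}\eps^2$. Therefore
\begin{equation}\label{qp}
|q(t)-p(t)|\le C\Lambda^{-2}\eps^2,\qquad 0<t\le N\tau.
\end{equation}

Next, Theorem \ref{thm:second} applies, because $V$ is resolved at frequency $\Lambda$, $P_V\ge-A$, and $U$ is bounded by \eqref{bernstein}. Since $\tau\ge\Lambda^{-3}$ and $\eps^{\frac1{2n}}=\Lambda^{-6n-8}$, it gives
\begin{equation}\label{qq0}
|q(t)-q_0(t)|\le C\,(t+\Lambda^{-2})\,\eps^2,\qquad \tau\le t\le1.
\end{equation}
As $\tau\le\Lambda^{-2}$, we conclude from \eqref{pzero}--\eqref{qq0} that
\begin{equation}\label{nodes}
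|q_0(l\tau)-p(l\tau)|\le C\Lambda^{-2}\eps^2,\qquad l=0,1,\ldots,N.
\end{equation}
Observe that we make no comparison of $q$ with $q_0$ for $0<t<\tau$. The case $l=0$ of \eqref{nodes} comes from the exact formula for the heat invariant.

\subsection{The high frequency part of $V$}
Let $\rho_i$ be the eigenvalues of $-\Delta_\g$, and $b_i$ the coefficients of $W$ in a corresponding orthonormal basis. Then
$$
q_0(t)=\sum_i|b_i|^2\int_0^1e^{-v(1-v)t\rho_i}\,dv,
$$
and by the binomial theorem
$$
\sum_{l=0}^N(-1)^l\binom Nl q_0(l\tau)=\sum_i|b_i|^2\int_0^1\bigl(1-e^{-v(1-v)\tau\rho_i}\bigr)^N\,dv.
$$
The $N$-th difference on the left vanishes if $q_0$ is replaced by $p$, so by \eqref{nodes} it is at most $C\Lambda^{-2}\eps^2$. On the right every term is nonnegative, and when $\rho_i>(\Lambda')^2=\tau^{-1}$ the integral is bounded below by a positive number depending only on $N$. Thus
$$
\|V-\Pi_{\Lambda'}V\|_{L^2}^2=\sum_{\rho_i>(\Lambda')^2}|b_i|^2\le C\Lambda^{-2s-2}.
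$$
Since $(\Lambda')^{-2s}=\Lambda^{-2s-1}$, for $\Lambda_*$ sufficiently large we obtain
\begin{equation}\label{first}
\|V-\Pi_{\Lambda'}V\|_{L^2}\le(\Lambda')^{-s}.
\end{equation}

\subsection{The difference of the traces}
It remains to compare $F_V$ with $F_{\Pi_{\Lambda'}V}$ on the whole interval $(0,1]$. We have $0\le q_0\le\eps^2$, so \eqref{qq0} gives $|q(t)|\le C\eps^2$ for $\tau\le t\le1$. To reach smaller times we use the polynomial $p$. By \eqref{nodes}, $|p(l\tau)|\le C\eps^2$ for $0\le l\le N$. Lagrange interpolation in the variable $t/\tau$ shows that $|p|\le C\eps^2$ on $[0,\tau]$, and by \eqref{qp} the same bound holds for $q$ on $(0,\tau]$.

Thus $|q|\le C\eps^2$ on $(0,1]$. By \eqref{qform} and \eqref{basic},
$$
\sup_{0<t\le1}|F_V(t)-F_U(t)|\le C\eps.
$$
By \eqref{increment} we have $\|\Pi_{\Lambda'}V\|_{H^n}\le A+1$, so $\|\Pi_{\Lambda'}V\|_{L^\infty}\le C$. Also $\|\Pi_{\Lambda'}V-U\|_{L^2}\le\eps$. Applying \eqref{lipschitz} to $U$ and $\Pi_{\Lambda'}V$, we conclude that
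$$
\sup_{0<t\le1}|F_V(t)-F_{\Pi_{\Lambda'}V}(t)|\le C\Lambda^{-s}\le\Lambda^{-\frac{3s}4-\frac38}=(\Lambda')^{-\frac{3s}4},
$$
again for $\Lambda_*$ sufficiently large. Together with \eqref{first}, this says that $V$ is resolved at frequency $\Lambda'$.\qed

\end{document}
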